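\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sG}{\mathsf G}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\numberwithin{equation}{section}

\begin{document}

\title{Construction of Interacting Bulk Gauge Fields\\ from Spacelike Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the Yang-Mills field in global AdS$_{d+1}$, $d\ge3$, from the boundary current to all orders in the coupling, and prove that at small amplitude the series converges to the exact classical field. At every order the smearing functions for a bulk point are supported in the closure of the boundary region spacelike to it. This region is a time band of duration $\pi$, and no narrower band suffices. For Einstein gravity we obtain the same support to all orders in perturbation theory, without a statement about convergence.
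\end{abstract}

\section{Introduction}

When a large $N$ CFT has a weakly coupled dual, bulk fields can be expressed through boundary operators by solving their equations of motion inward from the boundary \cite{BDHM,HKLL,KLL,HMPS}. For a gauge field with coupling $g\sim1/N$ this gives an expansion in the boundary current,
\begin{equation}\label{series}
A(Y)=\sum_{n\ge1}g^{n-1}\int d^dx_1\cdots d^dx_n\,K^{(n)}(Y|x_1,\dots,x_n)\,j(x_1)\cdots j(x_n).
\end{equation}
The first term and its analogue for the graviton were obtained in radial gauge by Heemskerk \cite{H} and by Kabat, Lifschytz, Roy and Sarkar \cite{KLRS}. Their kernels live on the boundary of the Poincar\'e patch or on its complexification, and \cite{H} closes by asking for covariant kernels of spacelike support. Such kernels are known for free scalars \cite{HKLL,AB}, and real kernels for linearized gravity in AdS$_4$ are studied in \cite{LWY}.

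Couplings to gauge fields and gravity have been included at first order in $1/N$ \cite{KL1,KL2}, and a spacelike Green's function can be iterated formally to any order \cite{HMPS}. The iteration has two shortcomings. It gives no control over the sum. It also spreads the support, since each step reaches the points spacelike to the previous ones. For the field at the center of AdS at $t=0$, the first term uses $|t|\le\pi/2$ but the second can already reach $|t|=3\pi/2$. The rigorous nonlinear results closest to ours \cite{HS,Gu} are uniqueness theorems near the boundary. They supply no formula, and they need a band strictly longer than $\pi$ \cite{CS}.

In this paper we remove both shortcomings for the classical Yang-Mills field, and the second one for gravity. The main tool is a Green's function that never leaves the bulk slab $|t|\le\pi/2$ and loses no derivatives on its source. The first property fixes the support, and the second makes the series converge.

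We first adapt radial gauge to global AdS. We then construct the Green's function, separately for odd and even $d$, and use it to sum \eqref{series}. For gravity we apply it to the linearized curvature. The discussion lists what remains open.

\section{Wilson lines and gauge fixing}

We take $d\ge3$ and write global AdS as
\begin{equation}
ds^2=\frac{-dt^2+d\vec y^2+dx^2}{x^2},\qquad \vec y^2+x^2=1,\qquad \vec y=r\Omega\in\mathbb R^d .
\end{equation}
Let $\M$ be the slab $|t|\le\pi/2$, including its conformal boundary $\B$ at $x=0$. It is the product of an interval and a closed hemisphere. Smoothness and pointwise norms refer to this product, and $\nabla$ is the derivative on the hemisphere. The band $\B$ is the closure of the set of boundary points spacelike to the center $t=r=0$. Any bulk point can be moved to the center by an isometry.

Let $A$ be a smooth gauge field on $\M$ for a compact group, with $F=dA+A\wedge A$. There is no boundary source, so the pullback of $A$ to $\B$ vanishes and gauge transformations equal $1$ there. The current is
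\begin{equation}
j_\mu=\lim_{x\to0}x^{3-d}F_{x\mu},
\end{equation}
where $\mu$ labels the directions $(t,\Omega)$.

Radial gauge joins each point to the boundary by a radial Wilson line \cite{H}. In global AdS these lines meet at $r=0$, where the gauge is singular. We avoid this by moving the mismatch between them into a shell. Fix a direction $\Omega_0$ and a smooth function $b(r)$, equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. We impose
\begin{equation}\label{gauge}
A_r=b'(r)\,I(t,\Omega),\qquad I(t,\Omega_0)=0 .
\end{equation}

Every small field can be put in this gauge. Let $V$ be radial parallel transport from the line $r=0$, normalized so that $V=1$ at the boundary point $(t,\Omega_0)$. It is smooth, and $V^{-1}AV+V^{-1}dV$ has no radial component. Write its boundary value as $e^{-I}$ with $I$ small. Then $Ve^{bI}$ equals $1$ on $\B$ and transforms $A$ to the form \eqref{gauge}, at the cost of one derivative. The further transformation $e^{(1-b)I}$ gives strict radial gauge for all $r>0$.

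We will need to recover a one-form in this gauge from its exterior derivative. Let $E=\vec y\cdot\partial_{\vec y}$ and $m_\tau(t,\vec y)=(t,\tau\vec y)$. For a two-form $\phi$ set
\begin{equation}
\sR_0\phi=\int_0^1\frac{d\tau}{\tau}\,m_\tau^*(\iota_E\phi).
\end{equation}
Let $\gamma$ be the pullback of $\sR_0\phi$ to $\B$, regarded as independent of $r$, and put $c(t)=-\gamma_t(t,\Omega_0)$. Let $I_\phi$ be the solution of $\Delta_\Omega I_\phi=-\mathrm{div}_\Omega\gamma$ that vanishes at $\Omega_0$. We define
\begin{equation}\label{R}
\sR\phi=\sR_0\phi-b\gamma+(1-b)c\,dt+I_\phi\,db .
\end{equation}
Then any one-form $a$ that obeys \eqref{gauge} and pulls back to zero on $\B$ satisfies
\begin{equation}\label{aRda}
a=\sR\,da .
\end{equation}
Indeed, $a-d(bI)$ has no radial component, so by the Poincar\'e lemma it equals $\sR_0da+\tilde c(t)dt$ for some $\tilde c$. On $\B$ this reads $-dI=\gamma+\tilde c\,dt$. Hence $\tilde c=c$ and $I=I_{da}$, and substituting gives \eqref{aRda}.

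The operator $\sR$ acts at fixed time, commutes with $\partial_t$ and sees only $\iota_E\phi$. For $r\ge1/2$ it is simply the integral from the boundary,
\begin{equation}\label{collar}
(\sR\phi)_\mu=-\int_r^1dr'\,\phi_{r\mu}.
\end{equation}

\section{Yang-Mills field in AdS}

Our main result is the following.

\medskip
\noindent\emph{There are integers $m,m'$, constants $C,\delta>0$ and $n$-linear maps $A^{(n)},F^{(n)}$ from $C^m(\B)$ to continuous forms on $\M$, depending only on $d$, the group and the choice of gauge, such that}
\begin{equation}\label{bound}
\sup_\M\big(|A^{(n)}[j_1,\dots,j_n]|+|F^{(n)}[j_1,\dots,j_n]|\big)\le C^n\prod_i\|j_i\|_{C^m(\B)} .
\end{equation}
\emph{Every smooth Yang-Mills solution with $\|A\|_{C^{m'}(\M)}\le\delta$ has $C\|j\|_{C^m(\B)}\le1/2$, and in the gauge \eqref{gauge} it is given throughout $\M$ by}
\begin{equation}\label{main}
A=\sum_{n\ge1}A^{(n)}[j,\dots,j],\qquad F=\sum_{n\ge1}F^{(n)}[j,\dots,j].
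\end{equation}

By the Schwartz kernel theorem, the value of $A^{(n)}$ or $F^{(n)}$ at a point is a distribution supported in $\B^n$. Rescaling $A\to gA$ then gives \eqref{series}. At the center every kernel has spacelike support, and the same holds for gauge invariant operators such as $\mathrm{Tr}\,F^2$ there.

\subsection{Reduction to a sphere}

We use the embedding space description of AdS, which goes back to Dirac \cite{Dirac}. Put $X=\varrho(\cos t,\sin t,\vec y)\in\mathbb R^{d,2}$. The flat metric on the cone $X^2<0$ is $-d\ell^2+\ell^2ds^2$, with $\ell=\varrho x$. Pulled back along rays, a Yang-Mills field on AdS solves the flat Yang-Mills equations, and its Cartesian components $A_K$ and $F_{KL}$ are homogeneous of degrees $-1$ and $-2$. The Bianchi identity gives
\begin{equation}\label{wave}
W(A,F)\equiv D^MD_MF_{KL}-2[F_K{}^M,F_{LM}]\equiv\Box F_{KL}+\mathcal N(A,F)=0,
\end{equation}
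where $\Box=\partial^M\partial_M$, and $\mathcal N$ is a sum of terms $A\partial F$, $(\partial A)F$, $AAF$ and $FF$.

We evaluate all homogeneous functions at $\varrho=1$. On functions of nonzero degree, the operators $\partial_K$ and the operators $(1,\partial_t,\partial_{\vec y})$ are then linear combinations of one another, by the chain rule and Euler's identity. The coefficients are polynomials in $\cos t$, $\sin t$ and $\vec y$. Such coefficients also relate Cartesian components of forms to components along $dt$ and $d\vec y$.

For a function of degree $-w$ a direct computation gives
\begin{equation}
\Box\big(\varrho^{-w}u(t,\vec y)\big)=-\varrho^{-w-2}(\partial_t^2+\omega^2)u,\qquad \omega^2=(E+w)^2-\Delta_{\vec y}.
\end{equation}
On functions of $d$ of its embedding coordinates, the Laplacian of $S^{2w+1}$ is $\Delta_{\vec y}-E^2-2wE$. So $\omega^2=w^2-\Delta_{S^{2w+1}}$, and $\omega=L+w$ on harmonics of degree $L$. We will take
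\begin{equation}
w=\lfloor d/2\rfloor,\qquad k=\lceil d/2\rceil-2 .
\end{equation}

Let $f$ have degree $-2$, and let $\psi=\partial^kf$ be the collection of its Cartesian derivatives of order $k$. These derivatives commute with $\Box$ and act as the mass ladder operators of \cite{CHK}. For a function $u$ on the hemisphere that vanishes near $x=0$, we define a lift $\hat u$ to $S^{2w+1}$ as follows.
\begin{itemize}
\item For odd $d$, $\hat u$ is $xu$, extended by zero to the lower half of $S^d$.
\item For even $d$, $\hat u$ is $u(\vec y)$, viewed as an $O(2)$ invariant function on $S^{d+1}\subset\mathbb R^d\times\mathbb R^2$. Here $x$ is the radius in $\mathbb R^2$.
\end{itemize}
In both cases
\begin{equation}\label{lifted}
(\partial_t^2+\omega^2)\hat\psi=-\widehat{\partial^k\Box f}.
\end{equation}
For even $d$ this holds because $\psi$ has degree $-w$. For odd $d$ it is $\ell\psi$ that has degree $-w$, and $\Box(\ell\psi)=\ell\,\Box\psi$. To see the last identity, note that in degree $-q$ we have $\Box=\ell^{-2}(\Box_{AdS}-q(q-d))$, and that $q=(d\pm1)/2$ give the same operator.

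Now take $s>0$ in $(d+1)/2+\mathbb Z$. Let $\mathcal E$ be the space of Cauchy data $\mathbf v=(v,\dot v)$ on the sphere, $O(2)$ invariant when $d$ is even, with norm
\[
\|\mathbf v\|^2=\|\omega^{s+1}v\|_{L^2}^2+\|\omega^s\dot v\|_{L^2}^2 .
\]
Let $U(t)$ be the unitary free evolution on $\mathcal E$. Suppose $u$ is smooth on $\M$ and vanishes near $\B$, and let $\mathbf u(t)$ be the Cauchy data of $\hat u$. Duhamel's formula reads
\begin{equation}\label{Duhamel}
\begin{split}
\mathbf u(t)&=U(t+\tfrac\pi2)\Big[\mathbf u_-+\int_{-\pi/2}^td\tau\,\mathbf d(\tau)\Big],\\
\mathbf d(\tau)&=U(-\tau-\tfrac\pi2)\big(0,(\partial_t^2+\omega^2)\hat u(\tau)\big),
\end{split}
\end{equation}
with $\mathbf u_-=\mathbf u(-\pi/2)$. We will show that the initial data are themselves determined by the source,
\begin{equation}\label{Q}
\mathbf u_-=-\int_{-\pi/2}^{\pi/2}d\tau\,Q(\tau)\mathbf d(\tau),\qquad 0\le Q(\tau)\le1,
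\end{equation}
for a fixed, strongly continuous family of self-adjoint operators $Q(\tau)$. This gives the Green's function
\begin{equation}\label{Green}
\mathbf u(t)=\int_{-\pi/2}^{\pi/2}d\tau\,U(t+\tfrac\pi2)\big[\theta(t-\tau)-Q(\tau)\big]\mathbf d(\tau).
\end{equation}
Since $\|\theta-Q\|\le1$, it obeys the same energy estimate as the retarded Green's function.

\subsection{Odd $d$}

The frequencies $L+w$ are integers and a harmonic of degree $L$ has parity $(-1)^L$. So $U(\pm\pi)$ is $(-1)^w$ times the antipodal map, a fact familiar from \cite{AIS}. At $t=\pi/2$, equation \eqref{Duhamel} becomes
\begin{equation}\label{antipodal}
U(-\pi)\mathbf u(\tfrac\pi2)=\mathbf u_-+\int_{-\pi/2}^{\pi/2}d\tau\,\mathbf d(\tau).
\end{equation}
The left side is supported in the open lower hemisphere, and $\mathbf u_-$ in the upper one.

Let $Q$ be the orthogonal projection in $\mathcal E$ onto data supported in the closed upper hemisphere. Because $s$ is an integer, $\omega^{2s}$ and $\omega^{2s+2}$ are differential operators, so data with disjoint supports are orthogonal. Thus $Q$ annihilates the left side of \eqref{antipodal} and fixes $\mathbf u_-$. This proves \eqref{Q}.

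\subsection{Even $d$}

The invariant measure is $2\pi\,d^dy$, and the normalized invariant harmonics on $S^{d+1}$ are
\begin{equation}
\sqrt{\omega/\pi}\;r^lP_\nu^{(0,\,l+d/2-1)}(2r^2-1)\,Y_l(\Omega),\qquad \omega=2\nu+l+d/2 .
\end{equation}
The Jacobi polynomial equals $1$ at $r=1$. For given $l$ the frequencies $\pm\omega$ are distinct and differ by even integers, so the functions $e^{\pm i\omega t}$ are orthogonal on an interval of length $\pi$. This is the orthogonality behind the mode sums of \cite{BDHM,HKLL}.

For the free solution $v$ with data $\mathbf v$ at $t=-\pi/2$, define
\begin{equation}
\mathcal T\mathbf v=\sqrt2\,\partial_t^{\,s+1/2}v\big|_{x=0}\in L^2(\B).
\end{equation}
The number of derivatives is an integer. A mode with initial value $v_0$ and velocity $v_1$ has amplitudes $\alpha_\pm$ with $|\alpha_+|^2+|\alpha_-|^2=(|v_0|^2+|v_1|^2/\omega^2)/2$. It therefore contributes $\omega^{2s+2}|v_0|^2+\omega^{2s}|v_1|^2$ to $\|\mathcal T\mathbf v\|^2$. Hence $\mathcal T^*\mathcal T=1$.

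Restrict the first component of \eqref{Duhamel} to $x=0$, where it vanishes, and differentiate $s+1/2$ times in $t$. The source is supported away from $x=0$, so by finite propagation speed the integrand vanishes there for $\tau$ near $t$. No endpoint terms arise, and we find
\[
\mathcal T\mathbf u_-=-\int_{-\pi/2}^{\pi/2}d\tau\,\theta(t-\tau)\,\mathcal T\mathbf d(\tau).
\]
Applying $\mathcal T^*$ proves \eqref{Q} with
\begin{equation}
Q(\tau)=\mathcal T^*\,\theta(\,\cdot-\tau)\,\mathcal T .
\end{equation}

\subsection{Norms}

To iterate \eqref{Green} we need norms that keep track of powers of $x$. Let $p=2$ for odd $d$ and $p=1$ for even $d$. In terms of the Sobolev spaces of the hyperbolic time slice $\mathbb H^d$, define $\Hs^\sigma=x^{\sigma-(d+p)/2}H^\sigma(\mathbb H^d)$. For integer $\sigma$ its norm is equivalent to
\begin{equation}\label{norm}
\|u\|_\sigma^2=\sum_{i\le\sigma}\int_{S^d_+}x^p\,|x^{i-\sigma}\nabla^iu|^2 .
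\end{equation}
The standard properties of Sobolev spaces on manifolds of bounded geometry \cite{Triebel} give the following.
\begin{itemize}
\item The $\Hs^\sigma$ form a complex interpolation scale. Multiplication by a function with sufficiently many bounded derivatives $(x\nabla)^i$ preserves each of them.
\item The operators $x^{-1}$ and $\nabla$ map $\Hs^{\sigma+1}$ to $\Hs^\sigma$. So does $x\partial_{\vec y}$, which is a rotation of the sphere.
\item For $\sigma\ge d/2+1$, $\Hs^\sigma$ is an algebra of bounded continuous functions.
\end{itemize}

We need two estimates for fields vanishing near $x=0$. The first is
\begin{equation}\label{equiv}
\|u\|_\sigma\simeq\|\hat u\|_{H^\sigma(S^{2w+1})},\qquad 0<\sigma\in(d+1)/2+\mathbb Z .
\end{equation}
For odd $d$ this is Hardy's inequality $\int x^{-2i}|v|^2dx\lesssim\int|\partial_x^iv|^2dx$, applied to $v=xu$ and its derivatives.

For even $d$, the bound $\|\hat u\|_{H^\sigma}\lesssim\|u\|_\sigma$ is immediate for integer $\sigma$ and follows in general by interpolation. For the converse let $\sigma=i+1/2$, and write $\|u\|_\sigma^2$ as a sum over a uniformly locally finite cover of $\mathbb H^d$ by unit balls. The $O(2)$ orbits through such a ball form a set of diameter of order $x$ in $S^{d+1}$. After rescaling, the local norm is bounded by the $L^2$ norm of $x^{-\sigma}\hat u$ plus the Gagliardo $H^\sigma$ norm of $\hat u$ on that set. The sets have bounded overlap, so
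\[
\|u\|_\sigma\lesssim\|\hat u\|_{H^\sigma}+\|x^{-\sigma}\hat u\|_{L^2}.
\]
Near $x=0$ the sphere is $S^{d-1}\times\mathbb R^2$, and on each plane, after a cutoff,
\[
\int x^{-2\sigma}|u|^2\,x\,dx\lesssim\int|\partial_x^iu|^2dx\lesssim\|x^{-1/2}\nabla^i\hat u\|^2_{L^2(\mathbb R^2)}\lesssim\|\hat u\|^2_{H^\sigma(\mathbb R^2)} .
\]
The last step is the fractional Hardy inequality $\|x^{-1/2}v\|_{L^2(\mathbb R^2)}\lesssim\|v\|_{H^{1/2}(\mathbb R^2)}$ \cite{Herbst}. This proves \eqref{equiv}.

The second estimate says that $\sR$ gains two powers of $x$. For $\sigma\ge d/2+1$ and any $i$,
\begin{equation}\label{Rbound}
\sum_{|\alpha|\le i}\|x^{-2}\partial_{\vec y}^\alpha\sR\phi\|_\sigma\lesssim\sum_{|\alpha|\le i}\|\partial_{\vec y}^\alpha\phi\|_\sigma .
\end{equation}
By a partition of unity it suffices to treat two cases.

If $\phi$ is supported in $r\le3/4$, then so is $\sR\phi$, and the norms are ordinary Sobolev norms. For integer order above $d/2$, the dilations $\phi(\vec y)\to\phi(\tau\vec y)$ with $\tau\le1$ are uniformly bounded: the top derivatives by scaling, and $\phi$ itself by its supremum. So $\sR_0$ is bounded at these orders, and between them by interpolation. In a shell outside $r=3/4$ we have $\sR_0\phi=\gamma$. This bounds $\gamma$, hence $c$ and $I_\phi$, and so every term of \eqref{R}.

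If $\phi$ is supported in $r\ge2/3$, extend it by zero to $r>1$. On $r\ge1/2$ we use \eqref{collar} in the form $\sR\phi=-\int_1^2m_\tau^*(\iota_E\phi)\,d\tau/\tau$. Derivatives $\partial_{\vec y}$ pass under this integral and only produce powers of $\tau$. Change variables to $x$, using $r\,dr=-x\,dx$. Up to smooth multipliers, what remains to be bounded is
\[
u\mapsto x^{-2}\int_0^xdx'\,x'u(x',\Omega)=\int_0^1d\lambda\,\lambda\,u(\lambda x,\Omega).
\]
By \eqref{norm} and interpolation, the dilation has norm at most a constant times $\lambda^{-(p+1)/2}$. The integral converges because $p<3$. Finally, in the shell $1/2\le r\le2/3$ we have $\sR\phi=-\gamma$. This bounds $\gamma$, which determines $\sR\phi$ for $r\le2/3$. This proves \eqref{Rbound}.

We now assemble these estimates. For $s\ge(d+3)/2$, let $\mathcal S$ be the Hilbert space of fixed time data $(f,\partial_tf,\dots,\partial_t^{k+1}f)$ obtained by completing the smooth data of compact support in the norm
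\begin{equation}
|f|^2=\sum_{|\alpha|\le k}\big(\|\partial^\alpha f\|^2_{s+1}+\|\partial_t\partial^\alpha f\|_s^2\big).
\end{equation}
Here $\alpha$ runs over derivatives in $(t,\vec y)$. Let $\mathcal S'$ be the same space with $x^{-2}$ inserted in each norm. By \eqref{Rbound}, $\sR:\mathcal S\to\mathcal S'$ is bounded.

Let $J_t$ send the data of $f$ at time $t$ to the Cauchy data of $\hat\psi$. It is continuous in $t$. By \eqref{equiv} and the equivalence of the two sets of derivatives, it is bounded above and below. It therefore has the bounded left inverse $(J_t^*J_t)^{-1}J_t^*$. Composing this with \eqref{Green}, and using \eqref{lifted}, we obtain a bounded operator
\begin{equation}\label{G}
\sG:L^1_t\Hs^s\to C_t\mathcal S,\qquad\text{with}\qquad f=\sG\,\partial^k\Box f .
\end{equation}
The operator is defined for every source. The identity holds when $f$ vanishes near $\B$. By cutting off at small $x$ and taking a limit, it also holds when $f$ vanishes at $\B$ to sufficiently high order.

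\subsection{Smearing functions to all orders}

Fix $s=(d+3)/2$. We first subtract the part of the field that is determined locally by the current. For $r\ge1/2$ the gauge is radial, and we expand $A_\mu\sim\sum_qx^qA_{\mu,q}$ with $A_{\mu,0}=0$. With respect to the metric $x^2ds^2$, the tangential equations are
\[
D^x(x^{3-d}F_{x\mu})+x^{3-d}D^\nu F_{\nu\mu}=0 .
\]
They express $q(q-d+2)A_{\mu,q}$ as a polynomial, without constant term, in lower coefficients and their derivatives. Hence $A_{\mu,q}=0$ for $q<d-2$, and $A_{\mu,d-2}=j_\mu/(d-2)$. Each higher coefficient is a polynomial in $j$ and its derivatives. Define
\begin{equation}
A_*[j]=\chi(x)\sum_{q=d-2}^Px^qA_{\mu,q}[j]\,dx^\mu,\qquad P=2d+10,
\end{equation}
where $\chi$ equals $1$ near $\B$ and is supported in $r>3/4$. Let $F_*$ be the curvature of $A_*$.

For a solution, $A-A_*=O(x^{P+1})$. Each $\partial_{\vec y}$ costs two powers of $x$, so $W(A_*,F_*)=O(x^{P-5})$. For arbitrary $j$ we subtract from $W(A_*,F_*)$ the terms of its Laurent expansion below this order, multiplied by $\chi$, and call the result $W_*[j]$. This changes nothing for a solution. For large enough $m$, $\partial^kW_*$ is a continuous polynomial map from $C^m(\B)$ to $C_t\Hs^s$ that vanishes at $j=0$.

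The remainders $a=A-A_*$ and $f=F-F_*$ of a solution vanish to high enough order for \eqref{G}. They satisfy
\begin{align}
f&=\Phi(j,a,f)\equiv-\sG\,\partial^k\big[W_*+\mathcal N(A_*+a,F_*+f)-\mathcal N(A_*,F_*)\big],\label{fix1}\\
a&=\sR\big[\Phi(j,a,f)-a\wedge a\big].\label{fix2}
\end{align}
The first equation is \eqref{wave}. The second is \eqref{aRda}, with $da=f-a\wedge a-A_*\wedge a-a\wedge A_*$. The last two terms have no radial component, because $A_*$ has none and vanishes wherever $a_r\ne0$.

We claim that the right sides are continuous polynomials in $j\in C^m(\B)$ and $u=(a,f)\in C_t(\mathcal S'\times\mathcal S)$. We have $A_*=O(x^{d-2})$ and $F_*=O(x^{d-4})$ in Cartesian components, and $2k\le d-3$. The factors that can occur in $\partial^k\mathcal N$ are therefore bounded as follows.
\begin{center}
\begin{tabular}{c|cccc}
 & $\partial^iA_*$ & $\partial^iF_*$ & $\partial^ia$ & $\partial^if$\\\hline
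$i\le k$ & $O(x)$ & $O(x^{-1})$ & $x^3\Hs^s$ & $x\Hs^s$\\
$i=k+1$ & $O(x^{-1})$ & $O(x^{-3})$ & $x\Hs^s$ & $x^{-1}\Hs^s$
\end{tabular}
\end{center}
The $O$ bounds persist under $x\nabla$. A factor with $k+1$ derivatives occurs only in the terms bilinear in $A$ and $F$, and then only once. Every monomial containing $a$ or $f$ thus has a nonnegative total power of $x$. The borderline cases are
\[
A_*\partial^{k+1}f,\qquad(\partial^{k+1}A_*)f,\qquad a\,\partial^{k+1}F_*,\qquad(\partial^{k+1}a)F_*,
\]
together with the terms $\partial^iF_*\,\partial^{i'}f$. Since $\Hs^s$ is an algebra, all these monomials lie in $\Hs^s$. Similarly $a\wedge a\in\mathcal S$. The claim now follows from the boundedness of $\sG$ and $\sR$.

Equations \eqref{fix1} and \eqref{fix2} have the form
\begin{equation}\label{fix}
u=\mathcal Lj+\mathcal P(j,u),
\end{equation}
where $\mathcal L$ is bounded and linear, and $\mathcal P$ is a finite sum of bounded multilinear terms of total degree $2\le q\le q_0$. Put $u_1=\mathcal Lj$, and let $u_n$ be the part of degree $n$ of $\mathcal P(j,u_1+\dots+u_{n-1})$. By induction, the norm of $u_n$ as an $n$-linear map is at most the coefficient of $z^n$ in the solution of
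\[
\mu=C_0z+C_0\sum_{q=2}^{q_0}(z+\mu)^q,\qquad\mu(0)=0,
\]
for some constant $C_0$. This solution is analytic near $z=0$ by the implicit function theorem, so the norms grow at most geometrically. For small $j$, the sum $\sum u_n$ converges and solves \eqref{fix}. It is the only small solution, because $\mathcal P(j,\cdot)$ is then a contraction on a small ball.

For a Yang-Mills solution and large enough $m'$, Taylor's theorem bounds both $\|j\|_{C^m}$ and $\|u\|$ by a constant times $\|A\|_{C^{m'}}$. If $\delta$ is small, its remainder $u$ must therefore equal $\sum u_n$. Adding the homogeneous parts of the polynomials $A_*$ and $F_*$ gives \eqref{bound} and \eqref{main}, which completes the proof.

Two consequences are immediate. Summing \eqref{bound} shows that any two small solutions in the gauge \eqref{gauge} obey
\begin{equation}
\sup_\M\big(|A-\tilde A|+|F-\tilde F|\big)\lesssim\|j-\tilde\jmath\|_{C^m(\B)} .
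\end{equation}
Also, the series for $I=\int A_r\,dr$ converges in $C^1$. Transforming by $e^{(1-b)I}$ therefore gives a convergent expansion in strict radial gauge at every $r>0$, with kernels supported in $\B^n$.

The band cannot be narrowed. In a $U(1)$ subgroup take
\[
A=\varphi(t,r)(y^1dy^2-y^2dy^1),
\]
with smooth initial data at $t=0$ supported close to $r=0$ and with $\varphi(0,0)\neq0$. The normal mode expansion converges rapidly and defines a smooth solution on $\M$, as small as we like. It has $F\ne0$ at the center. By finite propagation speed its current vanishes on any prescribed band $|t|\le t_0<\pi/2$, once the initial support is small enough.

\section{Einstein gravity}

Let $g_0$ be the AdS metric, and let $h=\sum_{n\ge1}\epsilon^nh_n$ be a formal solution of
\[
\mathcal R(h)\equiv\mathrm{Ric}(g_0+h)+d\,(g_0+h)=0 .
\]
We assume that each $x^{2-d}h_n$ is smooth on $\M$, and that $h$ is in Fefferman-Graham gauge, $h(\partial_r,\cdot)=0$, for $r\ge1/2$. Up to a constant factor and its vacuum value, the boundary stress tensor is $T_{\mu\nu}=x^{2-d}h_{\mu\nu}|_{x=0}$ \cite{dHSS}.

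\medskip
\noindent\emph{For every order $n$ there is a polynomial functional $\mathcal K_n$, continuous on $C^m(\B)$ for some $m$ depending on $n$, such that every such solution satisfies}
\begin{equation}\label{grav}
h=\mathcal K_n[T]+O(\epsilon^{n+1})\quad\text{on }\M,
\end{equation}
\emph{after a formal diffeomorphism supported in $r\le1/2$.}

\medskip
The metric is thus reconstructed to all orders from the same band $\B$. We will allow each step to lose finitely many derivatives. Let $\mathcal X^q$ be the closure in $H^q(\M)$ of the smooth tensors vanishing near $\B$. By Hardy's inequality, division by $x$ costs one unit of $q$.

\subsection{Curvature as a gauge field}

The metric $g_0+h$ is Einstein exactly when the cone $-d\ell^2+\ell^2(g_0+h)$ is Ricci flat. Let $\eta$ be a perturbation that vanishes to high order at $\B$ and has no radial components for $r\ge1/2$. The Cartesian components $\eta_{KL}$ of $\ell^2\eta$ have degree zero and obey $X^K\eta_{KL}=0$. Define
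\begin{equation}
(\mathfrak a_M)_{KL}=\partial_K\eta_{LM}-\partial_L\eta_{KM}.
\end{equation}
Then
\begin{equation}\label{soldering}
X^M\mathfrak a_M=0,\qquad X^K(\mathfrak a_M)_{KL}=\eta_{LM}.
\end{equation}
The first identity shows that $\mathfrak a$ is a collection of abelian gauge fields on AdS, labeled by $KL$. It is the linearized $SO(d,2)$ connection, in the spirit of \cite{MM}. Its field strength $\mathfrak f=d\mathfrak a$ has degree $-2$ and is proportional to the linearized Riemann tensor of the cone.

By the Bianchi identity, $\Box\mathfrak f$ is a sum of second derivatives of the linearized Einstein operator $\mathcal R'\eta$. Apply \eqref{G} to $\mathfrak f$ and its time derivatives, with $s$ large, and then apply \eqref{Rbound}. This bounds $\sR\mathfrak f$ in any $\mathcal X^q$ by $\mathcal R'\eta$ in some $\mathcal X^{q'}$.

The field $\mathfrak a$ differs from $\sR\mathfrak f$ by a gauge transformation. Let $\tilde I(t,\Omega)=\int_0^1\mathfrak a_r\,dr$, and put
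\[
\lambda=\int_0^rdr'\,\mathfrak a_r-b\,\big[\tilde I-\tilde I(t,\Omega_0)\big]-\tilde I(t,\Omega_0).
\]
Then $\mathfrak a-d\lambda$ satisfies \eqref{gauge} and pulls back to zero on $\B$, so $\mathfrak a=\sR\mathfrak f+d\lambda$. Insert this in \eqref{soldering} and symmetrize. Since $\lambda_{KL}$ is antisymmetric, we get
\begin{equation}
\eta_{LM}-2\partial_{(L}\xi_{M)}=\tfrac12X^K\big[(\sR\mathfrak f)_{M,KL}+(\sR\mathfrak f)_{L,KM}\big],\qquad \xi_L=\tfrac12X^K\lambda_{KL}.
\end{equation}
The vector $\xi$ has degree one and is orthogonal to $X$, so it is a vector field on AdS. The left side is $\ell^2(\eta-\mathcal L_\xi g_0)$.

Moreover $\xi$ vanishes for $r\ge1/2$. There $\lambda=-\int_r^1\mathfrak a_r\,dr'$. Let $\Pi$ project onto the $d$ spatial directions of $\mathbb R^{d,2}$, so that $r\partial_r=\Pi X$. The gauge condition is $\eta\,\Pi X=0$, and differentiating it gives
\[
r(\mathfrak a_r)_{KL}=\Pi_L{}^M\eta_{KM}-\Pi_K{}^M\eta_{LM}.
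\]
This is annihilated by $X$ and by $\Pi X$. These two vectors span a fixed plane containing the whole radial line, so $X^K\lambda_{KL}=0$.

We have shown that $\|\eta-\mathcal L_\xi g_0\|_{\mathcal X^q}\lesssim\|\mathcal R'\eta\|_{\mathcal X^{q'}}$, where $\xi$ is linear in $\eta$. There is therefore a bounded operator $\sG_q:\mathcal X^{q'}\to\mathcal X^q$ with
\begin{equation}\label{Ggrav}
\eta-\mathcal L_\xi g_0=\sG_q\,\mathcal R'\eta .
\end{equation}
It is defined by continuity on the closure of the set of sources $\mathcal R'\eta$, and by zero on the orthogonal complement.

\subsection{Smearing functions to all orders}

In Fefferman-Graham gauge with a fixed boundary metric, the Taylor coefficients of $h$ beyond $T$ are universal polynomials in $T$ and its derivatives \cite{FG,dHSS}. Let $h_*[T]$ be the Taylor polynomial of a large order $P$, multiplied by $\chi$, and put $\eta=h-h_*$. As before, let $\mathcal R_*[T]$ be $\mathcal R(h_*)$ with the Taylor terms that vanish for solutions removed.

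At successive orders $i=1,\dots,n$, act with the formal diffeomorphism generated by $-\epsilon^i\xi[\eta_i]$. It leaves the lower orders and the region $r\ge1/2$ unchanged, and it replaces $\eta_i$ by $\eta_i-\mathcal L_\xi g_0$. Since $\mathcal R'\mathcal L_\xi g_0=0$, we then have $\eta=\sG_q\mathcal R'\eta$ through order $n$. Einstein's equation becomes
\begin{equation}\label{gravfix}
\eta=-\sG_q\big[\mathcal R_*+\mathcal Q(h_*,\eta)\big]+O(\epsilon^{n+1}),
\end{equation}
where $\mathcal Q=\mathcal R(h_*+\eta)-\mathcal R(h_*)-\mathcal R'\eta$. Through order $n$, $\mathcal Q$ is a finite sum of multilinear terms of degree at least two, each containing $\eta$. They involve at most two derivatives and finitely many powers of $1/x$, so they map some $\mathcal X^{q''}$ continuously to $\mathcal X^{q'}$.

Start from any $q_0>d+2$ and set $q_{i+1}=q_i''$. Choose $P$ so large that \eqref{gravfix} holds for all of $q_0,\dots,q_{n-1}$ and $\eta\in\mathcal X^{q_n}$. Define $\eta^{[n]}=0$ and
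\[
\eta^{[i]}=-\sG_{q_i}\big[\mathcal R_*+\mathcal Q(h_*,\eta^{[i+1]})\big],
\]
truncated at degree $n$ in $T$. By descending induction, $\eta^{[i]}$ is a continuous polynomial in $T|_\B$ with values in $\mathcal X^{q_i}$, and $\eta-\eta^{[i]}=O(\epsilon^{n-i+1})$. Then $\mathcal K_n=h_*+\eta^{[0]}$ satisfies \eqref{grav}.

\section{Discussion}

Of the two properties requested in \cite{H}, we have obtained spacelike support, to all orders and for both the gauge field and the metric. Our kernels are not covariant, and they are given by a recursion rather than in closed form. We have also not included matter fields.

The convergence theorem is classical, and it assumes that the bulk field is small. The same tree level kernels should enter the quantum expansion in Wightman products \cite{HMPS}, but our estimates say nothing about its convergence as a series of operators.

For gravity the argument loses derivatives at each order, and we do not expect the series to converge to the true metric. Positive energy delays light rays \cite{GW}, so a ray can cross the perturbed slab without meeting $\B$, and a wave of very high frequency traveling along it should be invisible there. This is only a heuristic, and it would be interesting to turn it into a proof of divergence.

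\end{document}
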